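\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
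\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}

\title{Simple comodules and the size of quantum group coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the dimension of the categorical product of an arbitrary family of coalgebras, bialgebras or Hopf algebras over an arbitrary field. In particular we decide when it is finite, removing the restriction to finite families of coalgebras from a theorem of Chirvasitu. The main tool is a necessary and sufficient condition, valid over infinite fields and sufficiently large finite ones, for prescribed comodules over the factors to be the corestrictions of an absolutely simple comodule over the product. Equivalently, we determine when given subalgebras of a matrix algebra have conjugates that generate it. No semisimplicity is assumed: the condition consists of one inequality on socles, one on tops, and the exclusion of one configuration. Over infinite fields we also find, up to finitely many values, the dimensions of the absolutely simple comodules of any product with at least two non-trivial factors. For Hopf algebras all large dimensions occur, unless there are just two such factors and both are 2-dimensional.
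\end{abstract}

\noindent{\em Key words: Hopf algebra; bialgebra; coalgebra; coradical; free product; Grassmannian; locally linearly dependent operators; product; simple comodule; socle}

\tableofcontents

\section*{Introduction}

Every family of coalgebras over a field $\Bbbk$ has a categorical product, and products of bialgebras or Hopf algebras are computed on the underlying coalgebras (\cite{agore}, \cite[proof of Theorem 1.2]{chi}). Read contravariantly, Hopf algebra products are coproducts of quantum groups. In response to a question of M.~Lorenz, Chirvasitu showed in \cite[Theorem 1.4, Corollary 1.8 and Theorem 1.9]{chi} that a product of bialgebras, of Hopf algebras, or of \emph{finitely many} non-zero coalgebras is finite-dimensional only when all factors are and at most one has dimension $>1$. The proof produces, over infinite fields, infinitely many simple comodules in one suitably chosen dimension.

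Three questions remain: what happens for infinite families of coalgebras, how large the product actually is, and which simple comodules it has. The first two are settled by the following result, proved in Section~\ref{se:size}.

\begin{theoremN}\label{thn:size}
Let $P=\prod_{i\in I}C_i$ be the product of any family of coalgebras over any field $\Bbbk$. Write $P_0$ for its coradical and $\nu_i(n)$ for the number of $C_i$-comodule structures on $\Bbbk^n$.
\begin{enumerate}[(1),wide]
\item $P$ is finite-dimensional if and only if either
\[
\sup_i\ \inf\{\dim V\ :\ 0\ne V\in\cM^{C_i}\}=\infty,
\]
which is equivalent to $P=0$, or all $C_i$ are finite-dimensional and at most one has dimension $>1$.
\item If $P\neq 0$ and at least two factors have dimension $>1$, then $P_0$ surjects onto every factor and
\[
\dim P=\dim P_0=\#\{\text{isomorphism classes of simple $P$-comodules}\}=\sum_{n\ge1}\prod_{i\in I}\nu_i(n).
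\]
This cardinal is at least $\max(\aleph_0,|\Bbbk|)$. It equals $\max(\aleph_0,|\Bbbk|,\max_i\dim C_i)$ if only finitely many factors have dimension $>1$.
\end{enumerate}
\end{theoremN}

Most of the work goes into the third question. Given $C_i$-comodules $V_i$ of one finite dimension, a \emph{gluing} of the $V_i$ is a $P$-comodule whose corestriction to $C_i$ is isomorphic to $V_i$ for every $i$. A comodule is \emph{scalar} if it is a sum of copies of a single 1-dimensional one. If at most one $V_i$ is non-scalar the gluing is unique up to isomorphism, and there is nothing to decide. For the other cases, attach to a comodule $V$ the numbers
\[
\sigma(V):=\max_S\frac{\dim\Hom(S,V_{\kb})}{\dim S},
\qquad
\tau(V):=\max_S\frac{\dim\Hom(V_{\kb},S)}{\dim S},
\]
where $S$ ranges over the simple comodules over the algebraic closure $\kb$. They measure multiplicities in the socle and in the top of $V_{\kb}$. Section~\ref{se:glue} proves the following.

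\begin{theoremN}\label{thn:glue}
Let $V_i$ be $C_i$-comodules of dimension $n\ge2$, and suppose that the set $J$ of indices with $V_i$ non-scalar has at least two elements. Assume $\Bbbk$ is infinite, or just that $|\Bbbk|>n^5$. The $V_i$ have an absolutely simple gluing if and only if
\begin{itemize}[wide]
\item $\sum_{i\in J}(n-\sigma(V_i))\ge n$ and $\sum_{i\in J}(n-\tau(V_i))\ge n$;
\item and it is not the case that $n>2$, $|J|=2$ and both non-scalar $V_i$ have 2-dimensional coefficient coalgebras.
\end{itemize}
If these conditions hold and $\Bbbk$ is infinite, the absolutely simple gluings form exactly $|\Bbbk|^{|J|}$ isomorphism classes.
\end{theoremN}

Dually, this concerns simple modules over free products of algebras. The closest earlier results we know of are as follows.
\begin{itemize}[wide]
\item Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu \cite{bdgpwx} give a numerical criterion for free products of finitely many \emph{semisimple} algebras over an algebraically closed field, extending work of Adriaenssens and Le Bruyn \cite{al} on two finite cyclic groups. There $\sigma=\tau$. Their method passes to stable representations of a quiver built from the Wedderburn decompositions of the factors, and so depends on semisimplicity.
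\item Gerhardt \cite[Theorem 1.1]{ger} determines when elements of prescribed conjugacy classes generate a dense subgroup of $SL_n$. The obstructions are large eigenspaces and pairs of quadratic elements. This is the counterpart, with a stronger conclusion, of the case of algebras with one generator, where again $\sigma=\tau$.
\item The same weighted multiplicities govern Dykema's description \cite[Theorem 3.6]{dyk} of free products of finite-dimensional von Neumann algebras.
\end{itemize}
Theorem~\ref{thn:glue} places no condition on the factors. In this generality neither inequality implies the other, and the problem cannot be reduced to one element from each algebra (Example~\ref{ex:indep}).

In Section~\ref{se:dims} we use the criterion to find the dimensions of the simple comodules. Call a coalgebra \emph{Kronecker} if it has grouplikes $g$ and $h$, possibly equal, with $\Delta(x)=g\otimes x+x\otimes h$ for all $x\in\ker\varepsilon$.

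\begin{theoremN}\label{thn:dims}
Let $\Bbbk$ be infinite and let $P=\prod_{i\in I}C_i$ be non-zero, with $|I|\ge2$ and all $\dim C_i\ge2$. Let $N$ be the set of $n\ge2$ for which $P$ has an absolutely simple comodule of dimension $n$.
\begin{enumerate}[(1),wide]
\item If $|I|=2$ and both factors are 2-dimensional, then $N=\{2\}$.
\item If $|I|=2$, one factor is 2-dimensional and the other is Kronecker of dimension $\ge3$, then $N$ is the set of even positive integers.
\item In all other cases $N$ contains every sufficiently large integer that is the dimension of some $P$-comodule.
\end{enumerate}
In each of the dimensions listed there are at least $|\Bbbk|$ isomorphism classes of absolutely simple comodules.
\end{theoremN}

Case (2) does not occur for Hopf algebras (Corollary~\ref{cor:hopf}). The bounded behavior seen for the infinite dihedral group in \cite[Example 1.7]{chi} is thus confined to pairs of 2-dimensional factors.

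Some hypothesis on $\Bbbk$ is needed in Theorem~\ref{thn:glue}: the criterion is not sufficient over $\bF_2$ in any even dimension (Example~\ref{ex:f2}). We do not know whether $n^5$ can be replaced by a constant, and we prove Theorem~\ref{thn:dims} only over infinite fields.

\section{Gluing comodules into simple ones}\label{se:glue}

Algebras and subalgebras are unital, and coalgebras are counital. Modules are left modules and comodules are right comodules; both are finite-dimensional unless we say otherwise. A \emph{character} of an algebra is an algebra map to the ground field. We write $\hom$ for $\dim\Hom$. For background we refer to \cite{mont}, in particular for the fact that coalgebras and arbitrary comodules are directed unions of finite-dimensional ones \cite[Theorem 5.1.1]{mont}.

A $C$-comodule structure on $V$ is a coalgebra map $\End(V)^*\to C$. Its image is the \emph{coefficient coalgebra} of $V$. The dual of that image is the image of $C^*\to\End(V)$, which we call the \emph{coefficient algebra}. The comodule is \emph{absolutely simple} if $V_{\kb}$ is simple. By Burnside's theorem this happens exactly when $V\ne0$ and the coefficient algebra is $\End(V)$.

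The following is a form of \cite[Theorem 1.2]{chi}.

\begin{lemma}\label{le:dict}
Let $P=\prod_iC_i$. A $P$-comodule structure on $V$ is the same as a family of $C_i$-comodule structures, and its coefficient algebra is generated by theirs. In particular subcomodules and morphisms over $P$ are the simultaneous subcomodules and morphisms over the $C_i$.
\end{lemma}
\begin{proof}
The first claim is the universal property of $P$, applied to $\End(V)^*$. Let $B\le\End(V)$ be generated by the coefficient algebras over the $C_i$. All maps $\End(V)^*\to C_i$ factor through $B^*$, hence so does $\End(V)^*\to P$. The coefficient algebra over $P$ is therefore contained in $B$, and the other inclusion is clear. This settles subcomodules, and morphisms are handled through their graphs.
\end{proof}

\begin{definition}\label{def:st}
For a module $X$ over a finite-dimensional algebra $B$, put
\[
\sigma(X):=\max_S\frac{\hom(S,X_{\kb})}{\dim S},
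\qquad
\tau(X):=\max_S\frac{\hom(X_{\kb},S)}{\dim S},
\]
with $S$ ranging over the simple $B_{\kb}$-modules. We call $X$ \emph{scalar} if $B$ acts on it by scalars.
\end{definition}

These numbers depend only on the image of $B$ in $\End(X)$, and for coefficient algebras they are those of the Introduction. Passing to the $B^{op}$-module $X^*$ interchanges $\sigma$ and $\tau$. By Lemma~\ref{le:dict}, Theorem~\ref{thn:glue} follows from the next statement.

\begin{theorem}\label{th:gen}
Let $\dim V=n\ge2$ and let $(A_i)_{i\in J}$, $|J|\ge2$, be subalgebras of $\End(V)$ different from $\Bbbk$. Write $V_i$ for $V$ regarded as an $A_i$-module, and consider the following conditions.
\begin{enumerate}[(a),wide]
\item There are $u_i\in GL(V)$ such that the algebras $u_iA_iu_i^{-1}$ generate $\End(V)$.
\item We have
\begin{equation}\label{eq:ineq}
\sum_i(n-\sigma(V_i))\ge n
\qquad\text{and}\qquad
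\sum_i(n-\tau(V_i))\ge n,
\end{equation}
and we are not in the \emph{exceptional case}, where $n>2$, $|J|=2$ and both $A_i$ are 2-dimensional.
\end{enumerate}
Then (a) implies (b), and the converse holds if $|\Bbbk|>n^5$. If $\Bbbk$ is infinite and (b) holds, the families $(u_i)$ in (a) give exactly $|\Bbbk|^{|J|}$ isomorphism classes of modules over the free product of the $A_i$.
\end{theorem}

We need some preparation.

\begin{lemma}\label{le:basic}
Let $X$ and $Y$ be modules over a finite-dimensional algebra $B$.
\begin{enumerate}[(1),wide]
\item $\hom(Y,X)\le\sigma(X)\dim Y$ and $\hom(X,Y)\le\tau(X)\dim Y$.
\item $\sigma$ and $\tau$ are subadditive on direct sums and bounded by the dimension. If $X$ is non-scalar, both $\sigma(X)$ and $\tau(X)$ are at most $\dim X-1$.
\item If $X$ is cyclic then $\tau(X)\le1$. If $X^*$ is cyclic then $\sigma(X)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
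We may assume $\Bbbk=\kb$. Part (1) follows from left exactness by induction on the length of $Y$. For (2), subadditivity is clear. For simple $S$, the module $X$ contains a direct sum of $\hom(S,X)$ copies of $S$, so
\begin{equation}\label{eq:ssq}
\frac{\hom(S,X)}{\dim S}\le\frac{\dim X}{(\dim S)^2}.
\end{equation}
If $X$ is non-scalar, the left side is at most $\dim X-1$ when $\dim S=1$, and at most $\frac14\dim X\le\dim X-1$ otherwise. Dualize for $\tau$. For (3), a map out of a cyclic module is determined by the image of a generator.
\end{proof}

Equality in the first part is very restrictive. This is what will let us do without semisimplicity.

\begin{lemma}\label{le:eq}
Suppose $\hom(X,Y)=\tau(X)\dim Y$, and let $K\le B$ be the annihilator of $Y$. Then
\[
\dim X/KX=\tau(X)\cdot\dim B/K.
\]
\end{lemma}
\begin{proof}
Call a module $Z$ \emph{extremal} if $\hom(X,Z)=\tau(X)\dim Z$. Direct sums of extremal modules are extremal. So are quotients, because for $Z'\le Z$ we have
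\[
\hom(X,Z)\le\hom(X,Z')+\hom(X,Z/Z')\le\tau(X)\dim Z'+\tau(X)\dim Z/Z'.
\]
The right $B/K$-module $Y^*$ is faithful, so $B/K$ embeds into a finite sum of copies of it. Dually, $(B/K)^*$ is a quotient of a finite sum of copies of $Y$, and is thus extremal. Finally, $\Hom_B(X,(B/K)^*)\cong(X/KX)^*$.
\end{proof}

Call a simple module over a free product $A_1*\cdots*A_r$ \emph{mixed} if at least two of the $A_i$ act on it by non-scalars, and \emph{unmixed} otherwise. For a module $L$ over the free product, $L_i$ denotes its restriction to $A_i$.

\begin{lemma}\label{le:nec}
Let $\Bbbk=\kb$ and let $L$ be a mixed simple module of dimension $\ell$ over a free product of finite-dimensional algebras $A_1,\dots,A_r$. Then
\[
\sum_i(\ell-\sigma(L_i))\ge\ell
\qquad\text{and}\qquad
\sum_i(\ell-\tau(L_i))\ge\ell.
\]
\end{lemma}
\begin{proof}
By duality it is enough to prove the first inequality. Suppose it fails, and choose simple $A_i$-modules $S_i$ attaining the maxima $\sigma(L_i)$. By \eqref{eq:ssq}, an index with $\dim S_i\ge2$ contributes at least $3\ell/4$ to the sum. Hence there is a $j$ such that $S_i$ is a character for all $i\ne j$.

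Let $E\le L$ be the intersection of the eigenspaces of these characters. Then
\[
\dim L/E\le\sum_{i\ne j}(\ell-\sigma(L_i))<\sigma(L_j),
\]
so the natural map $\Hom_{A_j}(S_j,L)\to\Hom_{\Bbbk}(S_j,L/E)$ has a non-zero kernel. Thus $E$ contains a copy of $S_j$. That copy is invariant under every $A_i$, so $E=L$ and $L$ is unmixed, a contradiction.
\end{proof}

The exceptional case comes from a classical fact (cf.\ \cite{gls}).

\begin{lemma}\label{le:quad}
If $\Bbbk=\kb$ and $\dim A_1,\dim A_2\le2$, then simple $A_1*A_2$-modules have dimension at most $2$.
\end{lemma}
\begin{proof}
Write $A_1=\Bbbk+\Bbbk x$ and $A_2=\Bbbk+\Bbbk y$, and let $v$ be an eigenvector of $x+y$. The space $A_1v=A_2v$ is a non-zero submodule of dimension at most $2$.
\end{proof}

The last ingredient belongs to the theory of locally linearly dependent operators, and its proof uses a perturbation argument familiar from that subject (see \cite{bs}).

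\begin{lemma}\label{le:lld}
Let $\Bbbk$ be infinite and let $B\le\End(V)$ be a subalgebra with $\dim B\ge3$, such that $\dim Bv\le2$ for all $v\in V$.
\begin{enumerate}[(1),wide]
\item Whenever $\dim Bv=2$, the algebra $B$ acts on $V/Bv$ by scalars.
\item If $\dim V\ge3$, then $B$ has characters $\chi'$ and $\chi$ with $\ker\chi'\cdot\ker\chi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $U:=Bv=\spn(v,bv)$ with $b\in B$. Then $B=\Bbbk\oplus\Bbbk b\oplus K$, where $K:=\{a\in B:av=0\}\neq0$. Let $a\in K$ and $w\in V$. The hypothesis, applied to $v+tw$, gives
\[
(v+tw)\wedge b(v+tw)\wedge aw=0
\]
for all $t\ne0$, and hence identically in $t$. The constant term shows that $aw\in U$, so $K$ annihilates $V/U$. The coefficient of $t^2$ shows that $w\wedge bw\wedge aw=0$.

Suppose $b$ is non-scalar on $V/U$. Then $w$ and $bw$ are independent modulo $U$ for all $w$ in a Zariski-dense set, and for these $w$ we get $aw\in U\cap\spn(w,bw)=0$. Hence $a=0$, contradicting $K\ne0$.

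(2) The vectors with $\dim Bv=2$ form a non-empty open set. By (1), each of them determines a character $\chi$ with $(\ker\chi)V\subseteq Bv$. There are only finitely many characters, so one and the same $\chi$ occurs for a dense set of $v$. That set does not lie in a plane. The non-zero submodule $(\ker\chi)V$ therefore lies in two distinct planes, and is a line. Take for $\chi'$ the character by which $B$ acts on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Lemma~\ref{le:basic}(2), every summand in \eqref{eq:ineq} is at least $1$. Thus any family with at least $\max(n,3)$ members satisfies (b). For the equivalence of (a) and (b) we may therefore assume $J=\{1,\dots,r\}$ is finite. The implication (a) $\Rightarrow$ (b) then follows from Lemmas~\ref{le:nec} and~\ref{le:quad}, after extending scalars to $\kb$.

Assume (b) from now on, and put $\sigma_i:=\sigma(V_i)$. For $u\in GL(V)^r$, let $V^u$ be the $A_1*\cdots*A_r$-module on which $a\in A_i$ acts as $u_iau_i^{-1}$. In steps (I)--(IV) we take $\Bbbk=\kb$ and show that $V^u$ is simple for general $u$.

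\begin{enumerate}[(I),wide]
\item \textbf{General position.} Let $0<d<n$, and let $Y_1,\dots,Y_r$ be irreducible closed subvarieties of the Grassmannian $\Gr_d(V)$. Since $GL(V)$ acts transitively on $\Gr_d(V)$, the variety
\[
\{(u,U)\ :\ u_i^{-1}U\in Y_i\text{ for all }i\}
\]
has dimension $rn^2+d(n-d)-\sum_i\codim Y_i$. Consequently, for all $u$ outside a proper closed subset of $GL(V)^r$,
\begin{equation}\label{eq:gp}
\bigcap_iu_iY_i\ne\emptyset
\quad\Longrightarrow\quad
\sum_i\codim Y_i\le d(n-d).
\end{equation}
This is the dimension count underlying \cite{kl}, and it is valid in every characteristic. We will apply it to finitely many tuples $(Y_i)$, none of which depends on $u$.

\item \textbf{For general $u$, all simple submodules and simple quotients of $V^u$ are mixed.} An unmixed simple submodule $L$ restricts to a simple module $S$ over some $A_j$, while each $A_i$ with $i\ne j$ acts on it through a character $\chi_i$. There are finitely many choices of $j$, $S$ and the $\chi_i$. Moreover $s:=\dim S<n$, because $r\ge 2$ and all $V_i$ are non-scalar.

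The subspace $u_j^{-1}L$ belongs to the image $Y_j$ of the projective space $\mathbb{P}\Hom_{A_j}(S,V_j)$ in $\Gr_s(V)$, and $\dim Y_j\le s\sigma_j-1$. For $i\ne j$, the subspace $u_i^{-1}L$ belongs to the Grassmannian $Y_i$ of $s$-dimensional subspaces of the $\chi_i$-eigenspace, and $\codim Y_i\ge s(n-\sigma_i)$. By \eqref{eq:ineq},
\[
\sum_i\codim Y_i\ \ge\ s(n-s)+1+s\Big(\sum_i(n-\sigma_i)-n\Big)\ >\ s(n-s).
\]
So \eqref{eq:gp} rules out $L$ for general $u$. For quotients, apply the same argument to $V^*$, using the second inequality in \eqref{eq:ineq}.

\item \textbf{A proper submodule forces a chain of equalities.} Choose $u$ as in (II), and such that \eqref{eq:gp} also holds for every $d$ whenever each $Y_i$ is an irreducible component of the variety of $d$-dimensional submodules of $V_i$. Suppose $V^u$ is not simple. Let $L$ be a simple submodule, and put
\[
Q:=V^u/L,\qquad \ell:=\dim L,\qquad m:=\dim Q>0,\qquad U_i:=u_i^{-1}L.
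\]
Let $Y_i$ be a component containing $U_i$ of the variety of $\ell$-dimensional submodules of $V_i$. We bound its dimension by a tangent space, as in the theory of general representations of quivers \cite{sch}. A first-order deformation of the subspace $U_i$ is a linear map $U_i\to V/U_i$, and it remains $A_i$-invariant exactly when that map is $A_i$-linear. Together with Lemma~\ref{le:basic}(1), this gives
\[
\dim Y_i\le\hom_{A_i}(L_i,Q_i)\le\tau(L_i)\,m.
\]
Since $L$ is mixed, \eqref{eq:gp} and Lemma~\ref{le:nec} now yield
\[
\ell m\ \ge\ \sum_i(\ell m-\dim Y_i)\ \ge\ m\sum_i(\ell-\tau(L_i))\ \ge\ \ell m.
\]
All of these are therefore equalities:
\begin{equation}\label{eq:alleq}
\dim Y_i=\hom_{A_i}(L_i,Q_i)=\tau(L_i)\,m\quad\text{for all }i,
\qquad
\sum_i(\ell-\tau(L_i))=\ell.
\end{equation}

\item \textbf{The equalities force the exceptional case.} Let $K_i\le A_i$ be the annihilator of $Q_i$, and put $b_i:=\dim A_i/K_i$. By Lemma~\ref{le:eq},
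\[
\tau(L_i)=\frac{\dim L/K_iL}{b_i}\le\frac{\ell}{b_i}.
\]
A simple quotient of $Q$ is mixed by (II), so after renumbering $b_1,b_2\ge2$. The indices $1$ and $2$ then each contribute at least $\ell/2$ to the last sum in \eqref{eq:alleq}. It follows that
\[
b_i=2,\quad K_iL=0,\quad\tau(L_i)=\ell/2\quad(i=1,2),
\qquad
\tau(L_i)=\ell\quad(i\ge3).
\]

For $i\ge3$ we would have $\dim Y_i=\ell m$, so that every $\ell$-dimensional subspace of $V$ is $A_i$-invariant. This is impossible, as $V_i$ is non-scalar and $0<\ell<n$. Hence $r=2$. Both algebras act on $L$ through 2-dimensional quotients, and by non-scalars since $L$ is mixed. By Lemma~\ref{le:quad} we have $\ell=2$. Thus $n>2$, and $\dim Y_i=m=n-2$ by \eqref{eq:alleq}.

Fix $i\in\{1,2\}$. The variety $\{(U,v):U\in Y_i,\ v\in U\}$ is irreducible of dimension $n$. The pairs with $A_iv=U$ form an open subset of it. That subset is non-empty, because the plane $U_i$ is a non-scalar module and hence cyclic. It projects injectively to $V$, so its image is dense. Therefore $\dim A_iv\le2$ for a dense set of $v$, and so for all $v$.

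Now $A_i$ acts by non-scalars on $V/U_i\cong Q_i$, so Lemma~\ref{le:lld}(1) forces $\dim A_i=2$. We are in the exceptional case, contrary to (b). Hence $V^u$ is simple, and (a) holds by Burnside's theorem.

\item \textbf{Descent to $\Bbbk$.} Let $\Bbbk$ be arbitrary, and take $u$ over $\kb$ as in (a). Consider words in the letters $u_iau_i^{-1}$, where $a$ runs through a $\Bbbk$-basis of $A_i$. The span of the words of length $\le t$ grows strictly with $t$ until it is all of $\End(V_{\kb})$. So there are $n^2$ independent words, each of length at most $n^2-1$.

Replace each $u_i^{-1}$ by the adjugate $\adj(u_i)$, take the determinant of these $n^2$ words in a basis of $\End(V)$, and multiply by $\prod_i\det u_i$. The result is a non-zero polynomial $f$ over $\Bbbk$ in the entries of the $u_i$, and every $u$ with $f(u)\ne0$ satisfies (a). Passing to a subfamily, we may assume $r\le\max(n,3)\le n^2$. Then
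\[
\deg f\le n^2(n^2-1)n+rn\le n^5,
\]
so $f$ does not vanish at all $\Bbbk$-points when $|\Bbbk|>n^5$.

\item \textbf{Counting.} Let $\Bbbk$ be infinite. The upper bound $|\Bbbk|^{|J|}$ is clear.

Suppose first that $|J|=r$ is finite. The $u'$ with $V^{u'}\cong V^u$ are the tuples $(yu_iz_i)_i$ with $y\in GL(V)$ and $z_i\in\Aut_{A_i}(V_i)$. Scalars can be moved between $y$ and the $z_i$. By Lemma~\ref{le:basic}(1) and \eqref{eq:ineq}, these tuples therefore lie in a variety over $\kb$ of dimension at most
\[
n^2-1+\sum_i\hom_{A_i}(V_i,V_i)\ \le\ n^2-1+n\sum_i\sigma_i\ \le\ rn^2-1.
\]
So each isomorphism class lies in a hypersurface of $\End(V_{\kb})^r$. By (V), so do the tuples that do not satisfy (a).

Fewer than $|\Bbbk|$ hypersurfaces cannot cover all $\Bbbk$-points of an affine space. Indeed, each defining polynomial vanishes identically for only finitely many values of the first coordinate, so one can choose a value avoiding all of these and proceed by induction. Hence there are $|\Bbbk|$ classes.

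If $J$ is infinite, fix conjugates of finitely many $A_i$ that generate $\End(V)$. Only scalars commute with them, so distinct choices of the remaining module structures give non-isomorphic modules. Each non-scalar structure has $|\Bbbk|$ distinct conjugates, for instance under the matrices $1+tE_{pq}$ for a suitable off-diagonal matrix unit $E_{pq}$. This gives $|\Bbbk|^{|J|}$ classes.\qedhere
\end{enumerate}
\end{proof}

\begin{example}\label{ex:indep}
Let $\Bbbk$ be infinite, let $V=W\oplus W'$, and let $A=\Bbbk\oplus R$ for a subspace $R\le\Hom(W',W)$. Consider two conjugates of $A$.
\begin{enumerate}[(1),wide]
\item If $\dim W=1$, $\dim W'=2$ and $R=\Hom(W',W)$, then $\sigma(V)=1$ and $\tau(V)=2$. The first inequality in \eqref{eq:ineq} holds and the second fails. Transposing reverses their roles.
\item Let $\dim W=\dim W'=p\ge3$, and let $R$ consist of the matrices supported on the union of the first row and the first column. Then $\sigma(V)=\tau(V)=p$, so two suitable conjugates of $A$ generate $\End(V)$. However, every element of $A$ has an eigenspace of codimension at most $2$. An element of one conjugate and an element of the other thus always share an eigenvector.
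\end{enumerate}
\end{example}

\begin{example}\label{ex:f2}
Let $\Bbbk=\bF_2$ and let $n$ be even. Take for $A_1$ the diagonal matrices, and let $A_2=\Bbbk+\Bbbk e$ with $e$ an idempotent of rank one. Then $\sigma(V_1)=\tau(V_1)=1$ and $\sigma(V_2)=\tau(V_2)=n-1$, so condition (b) holds.

Every conjugate of $e$ has the form $v\otimes\varphi$ with $\varphi(v)=1$. Since $n$ is even, the coordinates of $v$ and $\varphi$ cannot all equal $1$. If $v_j=0$ then the $j$th coordinate hyperplane is invariant under both algebras, and if $\varphi_j=0$ then the $j$th coordinate axis is. So (a) fails.
\end{example}

\section{Large coalgebra (bialgebra, Hopf algebra) products}\label{se:size}

Theorem~\ref{thn:size} rests on the following consequence of Theorem~\ref{th:gen}, in which the field is arbitrary.

\begin{proposition}\label{pr:faith}
Let $A$ and $B$ be algebras of finite dimensions $a,b\ge2$. The free product $A*B$ has at least $\max(\aleph_0,|\Bbbk|)$ pairwise non-isomorphic simple modules that are faithful over both $A$ and $B$.
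\end{proposition}
\begin{proof}
Suppose first that $\Bbbk$ is infinite. If $a=b=2$, apply Theorem~\ref{th:gen} to the two regular modules. Otherwise, note that by Lemma~\ref{le:basic}
\[
\tau(A),\ \sigma(A^*)\le1
\qquad\text{and}\qquad
\sigma(A),\ \tau(A^*)\le a-1,
\]
and likewise for $B$. The faithful modules $(A\oplus A^*)^{\oplus b}$ and $(B\oplus B^*)^{\oplus a}$ thus have dimension $n=2ab$ and satisfy $\sigma,\tau\le n/2$. Theorem~\ref{th:gen} applies again.

If $\Bbbk$ is finite, we obtain in this way infinitely many simple $(A*B)_{\kb}$-modules $M$ that are faithful over both factors. The image of $A*B$ in $\End(M)$ is generated by finitely many matrices over a finite field, so it is finite. Hence $M$ contains a simple $A*B$-module $L$ of finite dimension over $\Bbbk$, and $M$ is a quotient of $L_{\kb}$. It follows that $L$ is faithful over $A$ and $B$, and that each $L$ arises from only finitely many $M$.
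\end{proof}

\begin{proof}[Proof of Theorem~\ref{thn:size}]
\leavevmode
\begin{enumerate}[(I),wide]
\item \textbf{Vanishing.} We have $P\ne0$ if and only if $P$ has a non-zero comodule. By Lemma~\ref{le:dict}, this means that the $C_i$ have non-zero comodules of a common dimension. The supremum in part (1) is then finite, as observed in \cite[Remarks 1.6(2)]{chi}. Conversely, if that supremum is $d<\infty$, then every $C_i$ has a comodule of dimension $d!$.

One-dimensional coalgebras are terminal and can be omitted from a product. So part (1) will follow from part (2), whose hypotheses we now assume.

\item \textbf{Reduction to two factors.} Choose $\alpha\ne\beta$ with $\dim C_\alpha,\dim C_\beta>1$, and write
\[
P=C\times D,\qquad C:=C_\alpha,\qquad D:=\prod_{i\ne\alpha}C_i.
\]
We claim that $\dim D>1$. As in \cite[Lemma 1.5]{chi}, let $Y$ be a non-zero $P$-comodule and $X$ any $C_\beta$-comodule. Make $X\otimes Y$ a $P$-comodule by letting $C_\beta$ coact on $X$ and the other factors on $Y$. This shows that the image of $P\to C_\beta$ contains the coefficient coalgebra of $X$. So that map is onto, and it factors through $D$.

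\item \textbf{Lower bounds.} Let $\lambda$ be the number of isomorphism classes of simple $P$-comodules. Let $C'\le C$ and $D'\le D$ be finite-dimensional subcoalgebras of dimension at least $2$, and apply Proposition~\ref{pr:faith} to their duals. By Lemma~\ref{le:dict} we obtain at least $\max(\aleph_0,|\Bbbk|)$ simple $P$-comodules whose coefficient coalgebras over $C$ and $D$ are exactly $C'$ and $D'$.

The coradical $P_0$ is the direct sum of the coefficient coalgebras of the simple comodules. Hence $\dim P_0=\lambda$, and $P_0$ surjects onto $C$ and onto $D$. In particular
\begin{equation}\label{eq:lower}
\max(\aleph_0,|\Bbbk|,\dim C,\dim D)\le\lambda=\dim P_0\le\dim P.
\end{equation}
Any factor of dimension $>1$ can play the role of $C_\alpha$, and $P_0\ne0$ surjects onto the 1-dimensional factors through its counit. So $P_0$ surjects onto every $C_i$.

\item \textbf{Upper bounds.} For a non-zero coalgebra $E$, let $\nu(E)$ be the number of $E$-comodule structures on all the spaces $\Bbbk^n$, $n\ge1$. This is an infinite cardinal. Each structure is a matrix with entries in $E$, and the entries of these matrices span $E$. Therefore
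\begin{equation}\label{eq:nu}
\dim E\le\nu(E)\le\max(\aleph_0,|\Bbbk|,\dim E).
\end{equation}
By Lemma~\ref{le:dict}, $\nu(P)=\sum_n\prod_i\nu_i(n)$ and $\nu(P)\le\nu(C)\nu(D)$. Combining this with \eqref{eq:lower} and \eqref{eq:nu} gives
\[
\dim P\le\nu(P)\le\nu(C)\nu(D)\le\lambda\le\dim P,
\]
which proves the displayed equalities in part (2).

Finally, suppose only finitely many factors have dimension $>1$. Then $\nu(P)$ is at most the product of the corresponding $\nu(C_i)$, and so at most $\max(\aleph_0,|\Bbbk|,\max_i\dim C_i)$. The reverse inequality follows from (III).\qedhere
\end{enumerate}
\end{proof}

For infinite families, the dimensions of the factors and the cardinality of the field do not determine $\dim P$.

\begin{example}\label{ex:primes}
Consider the function Hopf algebras $\Bbbk^{\bZ/p}$, with $p$ ranging over the primes. Their comodules are the representations of the groups $\bZ/p$. Over $\bQ$ we have $\nu_p(n)=1$ whenever $p>n+1$, so the product has dimension $\aleph_0$. Over $\overline{\bQ}$ we have $2\le\nu_p(n)\le\aleph_0$ for all $p$ and $n$, so the product has dimension $2^{\aleph_0}$.
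\end{example}

\begin{remarks}
\leavevmode
\begin{enumerate}[(1),wide]
\item The criterion for finite-dimensionality is the same over finite and infinite fields, in agreement with \cite[Corollary 1.8]{chi}. The weaker condition given for finite fields in the abstract of \cite{chi} only ensures that there are finitely many simple comodules in each dimension.
\item The assumption of two factors of dimension $>1$ matters when counting simple comodules. The Hopf algebra $\Bbbk[x]$, with $x$ primitive, is infinite-dimensional and has only one.
\end{enumerate}
\end{remarks}

\section{Dimensions of simple comodules}\label{se:dims}

The field is infinite throughout this section. We begin with some observations on Kronecker coalgebras. First, the defining identity
\begin{equation}\label{eq:kron}
\Delta(x)=g\otimes x+x\otimes h
\end{equation}
determines the pair $(g,h)$ as soon as it holds for two linearly independent $x$. Indeed, a second pair $(g',h')$ would give $(g-g')\otimes x=x\otimes(h'-h)$ for both of them.

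Second, regard grouplikes as characters of $C^*$. Then \eqref{eq:kron} holds on $\ker\varepsilon$ if and only if $\ker g\cdot\ker h=0$ in $C^*$. To see this, evaluate the product $(a-a(g))(b-b(h))$ on elements of $C=\Bbbk g\oplus\ker\varepsilon$, for $a,b\in C^*$.

It follows that the simple comodules of a Kronecker coalgebra are 1-dimensional. It also follows that in any comodule $X$ the subspace $(\ker h)X$ is annihilated by $\ker g$, whence
\begin{equation}\label{eq:st}
\dim X=\dim(\ker h)X+\dim X/(\ker h)X\le\sigma(X)+\tau(X).
\end{equation}
The same conclusions hold over $\kb$ for 2-dimensional coalgebras, which become Kronecker there.

\begin{lemma}\label{le:thin}
Every coalgebra $C$ with $\dim C\ge2$ has a comodule $W$ with
\[
\sigma(W)\le1,\qquad\tau(W)\le1,\qquad\dim W\ge2,
\]
whose coefficient algebra has dimension at least $\dim W$. One can arrange that $\dim W\ge3$, unless $C$ is 2-dimensional or Kronecker.
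\end{lemma}
\begin{proof}
Let $C'\le C$ be a finite-dimensional subcoalgebra and put $A:=C'^*$, which acts faithfully on $C'\cong A^*$. For $x\in C'$, the submodule $W:=Ax$ is cyclic and its dual is a quotient of $A$. So $\sigma(W),\tau(W)\le1$ by Lemma~\ref{le:basic}(3), and cyclicity gives the bound on the coefficient algebra. If $\dim C'\ge2$ then the action is non-scalar, so $\dim Ax\ge2$ for some $x$.

Suppose that $\dim C\ge3$ and that all of these modules have dimension at most $2$. By Lemma~\ref{le:lld}(2), every $C'$ of dimension at least $3$ is Kronecker. By the uniqueness noted above, the pair $(g,h)$ is the same for all such $C'$. Hence their union $C$ is Kronecker.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thn:dims}]
In each dimension claimed, we exhibit comodules $V_i$ satisfying the conditions of Theorem~\ref{thn:glue}. That also provides the $|\Bbbk|$ isomorphism classes. We use Lemma~\ref{le:basic} without further mention.

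\begin{enumerate}[(I),wide]
\item \textbf{Two 2-dimensional factors.} The regular comodules show that $2\in N$, and Lemma~\ref{le:quad} excludes larger dimensions. This proves (1).

\item \textbf{$|I|=2$, $C_1$ is Kronecker of dimension $\ge3$, and $C_2$ is Kronecker or 2-dimensional.} We show that all even $n=2m$ occur. Let $(g,h)$ be the grouplikes of $C_1$, and let $x,y\in\ker\varepsilon\le C_1$ be independent. The right coideals $W_x:=\spn(g,x)$ and $W_y:=\spn(g,y)$ are non-scalar, since a right coideal is contained in its own coefficient coalgebra. Let $W'$ be a non-scalar 2-dimensional $C_2$-comodule, either of this type or the regular one. Put
\[
V_1:=W_x\oplus W_y^{\oplus(m-1)},\qquad V_2:=W'^{\,\oplus m}.
\]
Both have $\sigma,\tau\le m$. For $m\ge2$ the coefficient coalgebra of $V_1$ contains $g$, $x$ and $y$, so the exceptional case does not arise.

\item \textbf{As in (II), with $\dim C_2=2$.} We show that only even $n$ occur. An absolutely simple comodule of dimension $n\ge2$ has two non-scalar corestrictions $V_1$ and $V_2$, because the simple comodules of both factors over $\kb$ are 1-dimensional. Theorem~\ref{thn:glue} gives
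\[
\sigma(V_1)+\sigma(V_2)\le n,\qquad\tau(V_1)+\tau(V_2)\le n.
\]
Comparison with \eqref{eq:st} yields $\sigma(V_2)+\tau(V_2)=n$. But $C_2^*$ is generated by one element, so $\sigma(V_2)$ and $\tau(V_2)$ both equal the largest dimension of one of its eigenspaces over $\kb$. Hence $n$ is even. Together with (II), this proves (2).

\item \textbf{As in (II), with $C_2$ Kronecker of dimension $\ge3$.} We show that all odd $n=2m+3$ occur as well. The right coideal $T_1:=\spn(g,x,y)\le C_1$ is non-scalar with cyclic dual, so $\sigma(T_1)\le1$ and $\tau(T_1)\le2$. Symmetrically, $C_2$ has a left coideal $\spn(h',x',y')$, where $h'$ is its second grouplike and $x',y'\in\ker\varepsilon$ are independent. The dual $T_2$ of that coideal is a right comodule with $\sigma(T_2)\le2$ and $\tau(T_2)\le1$. Put
\[
V_1:=T_1\oplus W_x^{\oplus m},\qquad V_2:=T_2\oplus W'^{\,\oplus m}.
\]
Then $\sigma(V_1)+\sigma(V_2)$ and $\tau(V_1)+\tau(V_2)$ are at most $2m+3$, and the coefficient coalgebra of $V_1$ has dimension at least $3$.

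\item \textbf{The remaining cases.} Now either $|I|\ge3$, or $|I|=2$ and one factor is neither 2-dimensional nor Kronecker. Let $W_i$ be a $C_i$-comodule as in Lemma~\ref{le:thin}, of dimension $w_i$. We can choose a set $I_0\subseteq I$ and the $W_i$ so that either $|I_0|=3$, or $|I_0|=2$ and one of the two $w_i$ is at least $3$. In both cases
\begin{equation}\label{eq:slack}
\sum_{i\in I_0}\Big(1-\frac1{w_i}\Big)\ge\frac76.
\end{equation}

For $i\in I_0$, consider the residue classes modulo $w_i$ that contain the dimension of a $C_i$-comodule, and fix a comodule of least dimension in each of them. Let $n$ be the dimension of a $P$-comodule. Adding copies of $W_i$ to one of the fixed comodules produces a $C_i$-comodule $V_i$ of dimension $n$ with
\[
\sigma(V_i),\ \tau(V_i)\le\frac n{w_i}+c,
\]
where $c$ does not depend on $n$. For $i\notin I_0$, take any $C_i$-comodule $V_i$ of dimension $n$.

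By \eqref{eq:slack}, both inequalities of Theorem~\ref{thn:glue} hold for large $n$. For such $n$ each $V_i$ with $i\in I_0$ contains $W_i$. So either three of the $V_i$ are non-scalar, or two are and one of those has a coefficient algebra of dimension at least $3$. The exceptional case is excluded, and (3) follows.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:hopf}
Let $(H_i)_{i\in I}$, $|I|\ge2$, be Hopf algebras of dimension $>1$ over an infinite field. Unless $|I|=2$ and both are 2-dimensional, $\prod_iH_i$ has at least $|\Bbbk|$ non-isomorphic absolutely simple comodules in every sufficiently large dimension.
\end{corollary}
\begin{proof}
The product has a 1-dimensional comodule, and hence comodules of every dimension. By Theorem~\ref{thn:dims} it is enough to show that no Hopf algebra $H$ with $\dim H\ge3$ is Kronecker.

Suppose $H$ is Kronecker, with grouplikes $(g,h)$. Left multiplication by any grouplike is a coalgebra automorphism, so by uniqueness it fixes $g$ and $h$. Taking that grouplike to be $g^{-1}$ or $h^{-1}$ gives $g=h=1$. Every element of the ideal $\ker\varepsilon$ is then primitive. For $x,y\in\ker\varepsilon$, primitivity of $xy$ means that $x\otimes y+y\otimes x=0$, which is false for independent $x$ and $y$.
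\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(1),wide]
\item Case (2) of Theorem~\ref{thn:dims} does occur for bialgebras. Given an algebra $B$ with $\dim B\ge2$, the algebra $\Bbbk\times B$ is a Kronecker bialgebra in which $z=(1,0)$ is grouplike and $\Delta(b)=1\otimes b+b\otimes z$ for $b\in B$. This construction goes back to Kaplansky.
\item The threshold in Corollary~\ref{cor:hopf} cannot be made independent of the factors. For a prime $p$, the square of $\bQ^{\bZ/p}$ has only scalar comodules in dimensions below $p-1$.
\end{enumerate}
\end{remarks}

\end{document}
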